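\documentclass[centertags,leqno,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition.}
\newtheorem{rem}[thm]{Remark.}}

\newcommand{\proof}{\noindent {\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill} $\Box$ \vspace{1ex}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\mc}{{\rm mc}}
\newcommand{\nc}{{\rm c}}
\newcommand{\ord}{{\rm ord}}

\numberwithin{equation}{section}

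\begin{document}

\title{On the $p$-curvature of the middle convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dettweiler and Reiter have shown that the middle convolution of a globally
nilpotent Fuchsian system is globally nilpotent, and they have bounded the change
in the nilpotence rank of the $p$-curvature. We give a short proof of their
theorem: the $p$-curvatures of a system and of its convolution are the products
$VU$ and $UV$ of the same two matrices. This yields the upper and the lower bound
together, without a change of gauge and without inverting the middle convolution.

Moreover, we show by an example that the lower bound needs a proviso at the
primes which divide the convolution parameter.
\end{abstract}

\section*{Introduction}

The middle convolution was introduced by Katz \cite{Katz96} in order to classify
rigid local systems. Dettweiler and Reiter (\cite{DR00}, \cite{DR03}) found its
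counterpart for differential equations. It attaches to a Fuchsian system $F$ and
a parameter $\mu$ a Fuchsian system $\mc_\mu(F),$ which is a quotient of a larger
system $\nc_\mu(F),$ see Section~\ref{secmc}.

Suppose that $F$ is defined over a number field $K,$ and let $\p$ be a prime of
$K$ above $p.$ One says that the $\p$-curvature of $F$ is {\sl nilpotent of rank
$k$} if its $k$-th power is the first to vanish, and that $F$ is {\sl globally
nilpotent} if its $\p$-curvature is nilpotent for almost all $\p.$ We call $\p$
{\sl degenerate} for $F$ and $\mu\in\QQ$ if $\mu\neq 0,$ $\ord_p(\mu)>0,$ and the
reduction of $F$ modulo $\p$ has a nonzero constant solution. There are only
finitely many such primes, and there are none if $\mu$ has numerator $\pm1,$ as
in all the applications in \cite{DR06}. The purpose of this note is a short proof
of the main theorem of \cite{DR06}, in the following form (see
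Thm.~\ref{main}):\\

\noindent{\bf Theorem 1:} {\sl Let $F$ be a Fuchsian system over $K$ and let
$\mu\in\QQ.$
\begin{enumerate}
\item Suppose that $F$ and $\mu$ can be reduced modulo $\p$ and that the
$\p$-curvature of $F$ is nilpotent of rank $k.$ Then the $\p$-curvature of
$\mc_\mu(F)$ is nilpotent of some rank $\ell\leq k+1.$ Unless $\p$ is degenerate,
one has $\ell\in\{k-1,k,k+1\}.$
\item The system $\mc_\mu(F)$ is globally nilpotent if and only if $F$ is.
\end{enumerate}}

Degenerate primes are not excluded in \cite{DR06}, Thm.~1, but the bound
$\ell\geq k-1$ can be false at such a prime: Section~\ref{secex} contains an
irreducible tuple with $k=3$ and $\ell=1.$ The proviso disappears if the
convolution is formed after reduction modulo $\p.$ It also disappears whenever
the argument of loc.~cit.\ for the lower bound applies, see
Remark~\ref{remdeg}.

The first result of this kind was the bound $\ell\leq k+2$ of \cite{DR03}. The
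proof in \cite{DR06} starts from a product formula for the $\p$-curvature of an
Okubo system. It brings $\nc_{-1}(F)$ into block triangular form by a gauge
transformation and then passes from $\nc_{-1}(F)$ through $\nc_0(F)$ to
$\nc_\mu(F).$ For the lower bound it invokes the inversion theorem
$\mc_{-\mu}\circ\mc_\mu\simeq{\rm id},$ which is a separate result with
hypotheses of its own (see \cite{DR00}). As noted in \cite{DR06}, the
preservation of global nilpotence also follows from Katz' results on higher
direct images \cite{Katz70}; Wakabayashi \cite{Wak} has extended it to holonomic
$\mathcal{D}$-modules.

From Dettweiler and Reiter we take the product formula and the observation that
$F$ is a subsystem of $\nc_{-1}(F).$ Both are proved again in Lemma~\ref{prod}.
The new step is to cut the product in the middle of one factor. Modulo $\p,$ one
of its $p$ factors has the form $SA,$ where $AS$ is the matrix of $F.$ If one cuts
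between $S$ and $A$ and interchanges the two pieces, then the $\p$-curvature $UV$
of $\nc_\mu(F)$ becomes the $\p$-curvature $VU$ of $F.$ Both bounds then come from
the identity $(UV)^{j+1}=U(VU)^jV.$ This way of comparing $UV$ with $VU$ is
classical, see Flanders \cite{Flanders}. The proof uses no result from the
literature.

\section{The middle convolution and its reduction}\label{secmc}

\subsection{The convolution in matrix form.}
Let $K\subseteq\CC$ be a number field, let $t_1,\ldots,t_r\in K$ be distinct, and
let
$$F:Y'=CY,\qquad C=\sum_{i=1}^r\frac{A_i}{t-t_i},\qquad A_i\in K^{n\times n}.$$
We regard $A=(A_1,\ldots,A_r)$ as an $n\times nr$ matrix. Let $E$ be the
$nr\times n$ matrix which consists of $r$ identity blocks, let $T$ be the
$nr\times nr$ diagonal matrix with the scalar blocks $t_1,\ldots,t_r,$ and put
$$R:=(t-T)^{-1},\qquad S:=RE,\qquad D(\nu):=R(EA+\nu)=SA+\nu R\quad(\nu\in\QQ).$$
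Then
\begin{equation}\label{eqAS}
C=AS\qquad\mbox{and}\qquad D(0)=SA.
\end{equation}
Fix $\mu\in\QQ$ and consider the following subspaces of $K^{nr}$:
$$\fk:=\ker(A_1)\oplus\cdots\oplus\ker(A_r),\qquad \fl:=\ker(EA+\mu).$$
The matrix $D(\mu)$ annihilates $\fl.$ The matrix $A$ annihilates
$K(t)\otimes\fk,$ so every $D(\nu)$ acts on this space as $\nu R$ and maps it to
itself. Thus $K(t)\otimes(\fk+\fl)$ is stable under $D(\mu),$ and
\begin{equation}\label{eqkill}
A\,D(\nu_1)\cdots D(\nu_s)\,D(\mu)\ \mbox{ annihilates }\ \fk+\fl
\qquad(s\geq0,\ \nu_i\in\QQ).
\end{equation}

\begin{defn}
The {\sl naive convolution} of $F$ is the system $\nc_\mu(F):Z'=D(\mu)Z.$ Let
$\pi:K^{nr}\to K^d$ be a linear surjection with kernel $\fk+\fl.$ The {\sl middle
convolution} of $F$ is the system $\mc_\mu(F):X'=MX,$ where $M$ is determined by
$M\pi=\pi D(\mu).$
\end{defn}

The $i$-th block row of $D(\mu)$ is $(A_1,\ldots,A_i+\mu,\ldots,A_r)/(t-t_i),$ so
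these are the systems of \cite{DR06}, Section~1.2.

\subsection{Reduction modulo $\p$.}\label{secred}
Let $\oo\subseteq K$ be the valuation ring of $\p.$ An element of $K(t)$ is
called {\sl integral} if it is a quotient $f/g$ with $f,g\in\oo[t]$ and
$g\not\equiv0 \bmod\p.$ The integral elements form a ring which is stable under
differentiation and contains the entries of $R$ and $S.$ All congruences below
are taken modulo $\p$ in this ring.

We assume that $\mu$ and the $A_i$ are integral (by Remark~\ref{remint}, it is
enough that $\mu$ and $C$ are). The middle convolution is reduced with respect to
the lattice which it inherits from the naive convolution. In other words, we
choose the basis of $K^d$ such that $\pi(\oo^{nr})=\oo^d.$ Then $\pi$ is integral,
and there is a matrix $\sigma\in\oo^{nr\times d}$ with $\pi\sigma=1.$ Any fixed
choice of $\pi$ has this property for almost all $\p.$

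\section{Factorization of the $p$-curvature}\label{secp}

For a system $Y'=GY$ over $K(t),$ let $G_j$ denote the matrix such that
$Y^{(j)}=G_jY$ for all local holomorphic solutions $Y.$ Thus $G_1=G$ and
$G_{j+1}=G_j'+G_jG.$ If $G$ is integral, then the {\sl $\p$-curvature} of the
system is $G_p \bmod \p.$ Empty products are understood to be equal to~$1.$

\begin{lem}\label{prod}
For all $j\geq1$ and $\nu\in\QQ,$ one has
$$D(\nu)_j=D(\nu-j+1)\cdots D(\nu-1)D(\nu),\qquad
C_j=A\cdot D(-j+1)\cdots D(-1)\cdot S.$$
\end{lem}

\proof Differentiating $(t-T)Z'=(EA+\nu)Z$ gives $(t-T)Z''=(EA+\nu-1)Z'.$ So the
derivative of a solution of $\nc_\nu(F)$ solves $\nc_{\nu-1}(F),$ and the first
formula follows by iteration.

Let $Y$ solve $F$ and put $Z:=SY.$ Then $Y'=AZ$ by \eqref{eqAS}. Differentiating
$(t-T)Z=EY$ gives $(t-T)Z'=(EA-1)Z,$ so $Z$ solves $\nc_{-1}(F).$ Hence
$Y^{(j)}=AZ^{(j-1)}=A\,D(-j+1)\cdots D(-1)\,SY.$
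\Endproof

\begin{prop}\label{fact}
Let $m\in\{0,\ldots,p-1\}$ be congruent to $\mu,$ and put
$$U:=D(m+1)\cdots D(p-1)\cdot S,\qquad V:=A\cdot D(1)\cdots D(m).$$
Then
$$C_p\equiv VU\qquad\mbox{and}\qquad D(\mu)_p\equiv UV.$$
If $\p$ is not degenerate, then also $V\equiv V\sigma\pi.$
\end{prop}

\proof Modulo $\p,$ the matrix $D(\nu)$ depends only on the residue class of
$\nu.$ So Lemma~\ref{prod} and $D(0)=SA$ give
\begin{align*}
C_p&\equiv A\,D(1)\cdots D(p-1)\,S=VU,\\
D(\mu)_p&\equiv D(m+1)\cdots D(p-1)\cdot D(0)\cdot D(1)\cdots D(m)=UV.
\end{align*}
Let $w$ be a column of $1-\sigma\pi.$ It is an integral vector in $\fk+\fl,$ and
the last claim says that $Vw\equiv0.$ If $m\geq1,$ then
$Vw\equiv A\,D(1)\cdots D(m-1)D(\mu)w=0$ by \eqref{eqkill}. Now let $m=0,$ so that
$V=A.$ If $\mu=0,$ then $\fk+\fl=\ker(A)$ and $Aw=0.$ If $\mu\neq0,$ then
$CAw\equiv AD(\mu)w=0$ by \eqref{eqAS} and \eqref{eqkill}. Thus $Aw$ is a constant
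solution of $F$ modulo $\p,$ and $Aw\equiv0$ because $\p$ is not degenerate.
\Endproof

\begin{thm}\label{main}
Let $F:Y'=CY$ and $\mc_\mu(F):X'=MX$ be as in Section~\ref{secred}, and let
$j\geq0.$
\begin{enumerate}
\item If $C_p^{\,j}\equiv0,$ then $M_p^{\,j+1}\equiv0.$
\item If $M_p^{\,j}\equiv0$ and $\p$ is not degenerate, then
$C_p^{\,j+1}\equiv0.$
\end{enumerate}
In particular, Theorem~1 holds.
\end{thm}

\proof The constant matrix $\pi$ maps solutions of $\nc_\mu(F)$ to solutions of
$\mc_\mu(F).$ Hence $M_p\pi=\pi D(\mu)_p\equiv\pi UV,$ and Prop.~\ref{fact} yields
$$M_p^{\,j+1}\equiv\pi(UV)^{j+1}\sigma\equiv\pi U\cdot C_p^{\,j}\cdot V\sigma.$$
If $\p$ is not degenerate, then it also yields
$$C_p^{\,j+1}\equiv V(UV)^jU\equiv V\sigma\pi(UV)^jU\equiv
V\sigma\cdot M_p^{\,j}\cdot\pi U.$$
This proves both claims. With $j=k$ and $j=\ell$ they give $\ell\leq k+1$ and
$k\leq\ell+1,$ which is the first part of Theorem~1. The second part follows,
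since both claims apply to almost all $\p.$
\Endproof

The proof of Theorem~1 is now complete. The next two remarks only concern the
conventions at finitely many primes.

\begin{rem}\label{remdeg}
There are two situations in which $\ell\in\{k-1,k,k+1\}$ holds without any
proviso.

(i) Suppose that the middle convolution is formed after reduction, i.e., that
$\fk,\fl,\pi$ and $\sigma$ are defined over the residue field, starting from the
reductions of the $A_i$ and of $\mu.$ Then \eqref{eqkill} holds over the residue
field, and $M_p\pi=\pi D(\mu)_p$ follows from the recursion
$G_{j+1}=G_j'+G_jG.$ The above proofs apply, and the last case in the proof of
Prop.~\ref{fact} does not arise, since $m=0$ now means that the parameter is
zero.

(ii) Suppose that the reductions of $F$ and of $\mc_{-\mu}(\mc_\mu(F))$ are
equivalent. This is what the deduction of the lower bound in \cite{DR06}
requires. Then the first claim of Thm.~\ref{main}, applied to $\mc_\mu(F)$ and
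$-\mu,$ gives $k\leq\ell+1.$
\end{rem}

\begin{rem}\label{remint}
If singular points meet each other or $\infty$ modulo $\p,$ then $C$ may be
integral although the $A_i$ are not. Our proof only needs a basis of $K^{nr}$ in
which $A,$ $S$ and $R$ are integral, and such a basis exists whenever $C$ is
integral. Indeed, let $q\in\oo[t]$ be a scalar multiple of $\prod_i(t-t_i)$ with
$q\not\equiv0,$ and write $qS=\sum_{j=0}^{r-1}t^jS_j.$ Since the polynomials
$q/(t-t_i)$ are linearly independent, the columns of the $S_j$ form a basis of
$K^{nr}.$ In this basis $S$ is integral. So is $A,$ because the $AS_j$ are the
coefficients of $qC.$ Finally, the identity $R(t)S(x)=(S(x)-S(t))/(t-x)$ gives
$$R(t)\sum_jx^jS_j=\frac1{q(t)}\sum_j\frac{x^jq(t)-t^jq(x)}{t-x}\,S_j,$$
and a comparison of the coefficients of the powers of $x$ shows that $R$ is
integral.
\end{rem}

\section{An example at a degenerate prime}\label{secex}

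We show that degenerate primes cannot be admitted in the lower bound. Let
$K=\QQ,$ let $\mu\neq0$ satisfy $\ord_p(\mu)>0,$ and let $(t_1,t_2,t_3)=(0,1,2).$
Let $F$ be the Fuchsian system with the residues $A_i=u_if_i,$ where the columns
$u_i$ and the rows $f_i$ are given by
$$(u_1,u_2,u_3)=\begin{pmatrix}1&1&0\\0&0&1\\0&\mu^2&\mu\end{pmatrix},\qquad
\begin{pmatrix}f_1\\f_2\\f_3\end{pmatrix}=
\begin{pmatrix}-2\mu&1&0\\ \mu&-1&0\\-\mu^2&\mu&-1\end{pmatrix}.$$

\begin{prop}
The tuple $(A_1,A_2,A_3)$ is irreducible. The $p$-curvature of $F$ is nilpotent
of rank $3,$ whereas that of $\mc_\mu(F)$ is nilpotent of rank $1.$
\end{prop}

\proof Both displayed matrices are invertible, and $f_iu_j\neq0$ for $i\neq j.$
So a nonzero invariant subspace contains one of the $u_i,$ hence all of them.
This proves the irreducibility.

Modulo $p,$ the only nonzero entries of $C$ are $g=\frac1t-\frac1{t-1}$ and
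$h=-\frac1{t-2},$ in the positions $(1,2)$ and $(2,3).$ By the recursion for the
$C_j,$ the $p$-curvature is strictly upper triangular, and its entries in these
positions are $g^{(p-1)}\equiv-g^p$ and $h^{(p-1)}\equiv-h^p.$ Both are nonzero,
so it is nilpotent of rank $3.$

The matrix $A_1+A_2+A_3+\mu$ has exactly one nonzero row, namely
$(-\mu^2,2\mu,-1).$ Thus $\fl=E\cdot\ker(A_1+A_2+A_3+\mu)$ has dimension $2.$ The
space $\fk$ has dimension $6,$ and $\fk\cap\fl=0$ because $EA+\mu$ acts on $\fk$
as $\mu.$ Hence $d=9-6-2=1.$ By Thm.~\ref{main}, the $p$-curvature of
$\mc_\mu(F)$ is a nilpotent $1\times1$ matrix, so it is zero.
\Endproof

\end{document}
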